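\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Pr}[1]{\mathbb{P}\left\{ #1 \right\}}
\def \R {\mathbb{R}}
\def \e {\varepsilon}
\def \tran {\mathsf{T}}
\def \Id {\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Regularizing the norm of a random matrix: a proof by determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why are two moments enough to confine the bad behavior of a random matrix to a small
block? E.~Rebrova and R.~Vershynin proved that an $n \times n$ matrix with i.i.d.\
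centered entries of unit variance has norm $O_\e(\sqrt{n})$ once a suitable
$\e n \times \e n$ submatrix is erased. We give a short elementary proof: go through
the columns one by one, and discard those that would cut a certain determinant by more
than half. This yields the bound $7\sqrt{n/\e}$, which is of optimal order, and the
entries need not be identically distributed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finding outliers one at a time}
Suppose that a large structure is spoiled by a few of its parts. To find them, one can
inspect the finished structure and classify everything that may have gone wrong.
Alternatively, one can assemble the structure piece by piece and refuse each piece that
does too much damage. The second approach needs no classification, but it needs a good
measure of damage. This note offers such a measure for the operator norm.

\subsection{Random matrices with heavy tails}
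Let $A$ be an $n \times n$ matrix whose entries are independent copies of a centered
random variable. If this variable has a finite fourth moment, the operator norm $\|A\|$
is $O(\sqrt{n})$ \cite{YBK}. Otherwise $\|A\|/\sqrt{n}$ is almost surely unbounded
as $n \to \infty$ \cite{BSY}.

E.~Rebrova and R.~Vershynin discovered that when the variance is finite, this failure is
{\em local}. Their main theorem \cite[Theorem~1.1]{RV} says the following for entries of
unit variance and $\e \in (0,1/6]$. With probability at least $1 - 7e^{-\e n/12}$, one
can set some $\e n \times \e n$ submatrix of $A$ to zero and get a matrix $\tilde{A}$ with
\begin{equation}  \label{eq: RV}
  \|\tilde{A}\| \le C \ln(\e^{-1}) \sqrt{n/\e},
\end{equation}
where $C$ is an absolute constant.

\subsection{Main results}
We will prove this theorem in the following stronger form.

\begin{theorem}[Local problem]  \label{thm: local}
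  Let the entries of an $n \times n$ random matrix $A$ be independent, with mean zero
  and variance at most $1$. Let $\e \in (0,1]$. With probability at least
  $1 - 2e^{-\e n/2}$, there are sets $I, J \subset \{1,\ldots,n\}$ of size
  $\lfloor \e n \rfloor$ such that the matrix $\tilde{A}$ which vanishes on
  $I \times J$ and agrees with $A$ elsewhere satisfies
  $$
  \|\tilde{A}\| \le 7 \sqrt{n/\e}.
  $$
\end{theorem}

For $\e \le 1/6$ we have $\ln \e^{-1} > 1$ and $2e^{-\e n/2} \le 7e^{-\e n/12}$. So
Theorem~\ref{thm: local} contains \eqref{eq: RV}, with $C = 7$.

\begin{remark}[Optimality]
  The order $\sqrt{n/\e}$ cannot be lowered. This is shown in \cite[Remark~1.2]{RV}
  using entries that equal $\pm\sqrt{n/(2\e)}$ with probability $\e/n$ each and vanish
  otherwise.
\end{remark}

Rebrova and Vershynin also proved a converse. It plays no role in
Theorem~\ref{thm: local}, but we include a brief proof to have both directions in one
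place.

\begin{theorem}[Global problem, {\cite[Theorem~1.3]{RV}}]  \label{thm: global}
  Let $\xi$ be a random variable with $\E \xi^2 = \infty$ or $\E \xi \ne 0$, and let
  $A_n$ be an $n \times n$ matrix of independent copies of $\xi$. Fix $\e \in (0,1)$.
  Then $\min \|\tilde{A}_n\| / \sqrt{n} \to \infty$ almost surely, where $\tilde{A}_n$
  ranges over all matrices that agree with $A_n$ outside some
  $\lfloor \e n \rfloor \times \lfloor \e n \rfloor$ submatrix.
\end{theorem}

\subsection{Related results}  \label{s: related}
Norm regularization was first studied for sparse random graphs \cite{FO, LLV}. The proof
of \eqref{eq: RV} in \cite{RV} sorts the entries into three classes by size. The small
entries are treated by damping, symmetrization and Grothendieck--Pietsch factorization,
by way of the $2 \to \infty$ and $\infty \to 2$ norms. The other two classes are treated
combinatorially. E.~Rebrova \cite{R} gave a constructive variant with a slightly weaker
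bound. V.~Jain, A.~Sah and M.~Sawhney \cite{JSS} refined the scheme of \cite{RV}, using
four classes of entries. They obtained the optimal order $\sqrt{n/\e}$ for i.i.d.\
entries, a version for symmetric matrices, and a polynomial time algorithm.

The work closest to our argument comes from robust statistics. M.~Charikar,
J.~Steinhardt and G.~Valiant \cite[Proposition~1.1 and its proof]{CSV} showed that an
i.i.d.\ sample from a distribution with bounded covariance, of size at least the
dimension, is very likely to contain a large subsample with bounded empirical
covariance. They select the vectors one at a time by the barrier method of J.~Batson,
D.~Spielman and N.~Srivastava \cite{BSS}, which N.~Srivastava and R.~Vershynin \cite{SV}
had earlier adapted to random vectors. Our Proposition~\ref{prop: columns} is a variant
of the result of \cite{CSV}, and the idea of accepting or rejecting the vectors in turn
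is theirs. The passage from rows and columns to a submatrix is taken from
\cite[proof of Proposition~7.3]{RV}.

We add two things. The first is the observation that such a selection gives all of
Theorem~\ref{thm: local}, with no sorting of the entries and no auxiliary norms. The
second is a selection rule whose analysis avoids the main computation of the barrier
method, as we explain next.

\section{The method}

\subsection{A determinant in place of the norm}
The squared norm of a matrix with columns $X_j$ is the norm of
$M = \sum_j X_j X_j^\tran$. It is hard to tell how the norm responds to one more term in
this sum, but for a determinant there is an exact formula. So, for an $n \times n$
positive semidefinite matrix $M$, we define the {\em potential}
\begin{equation}  \label{eq: F}
  F(M) := \max_{u \ge \|M\|} \; e^{-u} \det(u \, \Id - M).
\end{equation}
The determinant measures the room between the spectrum of $M$ and a ceiling $u$, and the
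factor $e^{-u}$ is the price of raising the ceiling.

The maximizer in \eqref{eq: F} solves $\tr (u \, \Id - M)^{-1} = 1$, so it is the ``soft
spectral edge'' of \cite{SV}. The barrier method estimates how far this point moves at
each step. That takes the Sherman--Morrison formula, a comparison of resolvents at two
points, and bounds on two quadratic forms. We follow the {\em value} of the maximum
instead of its location. To bound the new value from below we can simply reuse the old
$u$, and so no shift has to be estimated.

Logarithms of determinants are of course standard barriers in optimization. For a
variational view of the method of \cite{BSS} see \cite{ALO}, and for a recent use of
determinants in sparsification see \cite{RR}.

\subsection{A roadmap of the proof}
In Section~\ref{s: potential} we check two facts. The potential can be halved $n$ times
before the norm exceeds $3n$, and a random column with small second moments rarely halves
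it. In Section~\ref{s: local} we discard the columns that do more harm than that, repeat
for the rows, and obtain Theorem~\ref{thm: local}. The only probabilistic tool in these
two sections is Markov's inequality. Section~\ref{s: global} treats the converse, and
Section~\ref{s: questions} lists two questions.

\subsection{Notation}
We write $[n] = \{1,\ldots,n\}$. For $I, J \subset [n]$, the matrix $A_{I \times J}$
agrees with $A$ on $I \times J$ and vanishes elsewhere. It is obtained by multiplying $A$
by two coordinate projections, so its norm cannot grow when $I$ or $J$ shrinks. The
relation $S \preceq T$ means that $T - S$ is positive semidefinite.

\section{Two properties of the potential}  \label{s: potential}

Throughout this section, $M$ is a fixed $n \times n$ positive semidefinite matrix.

\begin{lemma}[The potential controls the norm]  \label{lem: norm}
  If $F(M) \ge 2^{-n} F(0)$, then $\|M\| \le 3n$.
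\end{lemma}

\begin{proof}
The function $e^{-u} u^n$ increases on $[0,n]$ and decreases on $[n,\infty)$. In
particular, $F(0) = (n/e)^n$. For $u \ge \|M\|$ we have $\det(u \, \Id - M) \le u^n$.
Hence $\|M\| > 3n$ would give
$$
F(M) \le e^{-3n} (3n)^n = (3/e^2)^n F(0) < 2^{-n} F(0),
$$
contrary to the assumption.
\end{proof}

\begin{lemma}[Adding one random column]  \label{lem: one column}
  Let $X$ be a random vector in $\R^n$ such that $\E XX^\tran \preceq \theta \, \Id$.
  Then
  $$
  \Pr{ F(M + XX^\tran) < \tfrac{1}{2} F(M) } \le 2\theta.
  $$
\end{lemma}

\begin{proof}
Let $\lambda_1, \ldots, \lambda_n$ be the eigenvalues of $M$. The function
$e^{-u} \prod_i (u - \lambda_i)$ in \eqref{eq: F} vanishes at $u = \|M\|$, is positive
for larger $u$, and tends to zero at infinity. So it attains its maximum at some
$u > \|M\|$, where its logarithmic derivative $-1 + \sum_i (u-\lambda_i)^{-1}$ is zero.
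In other words, the matrix $B := u \, \Id - M$ is positive definite, and
$$
F(M) = e^{-u} \det B, \qquad \tr B^{-1} = 1.
$$
Put $Y := B^{-1/2} X$. Then
$$
\E \|Y\|_2^2 = \tr \big( B^{-1/2} (\E XX^\tran) B^{-1/2} \big)
\le \theta \tr B^{-1} = \theta.
$$
By Markov's inequality, $\|Y\|_2^2 \le 1/2$ with probability at least $1 - 2\theta$.
Suppose this happens. The eigenvalues of $\Id - YY^\tran$ are
$1 - \|Y\|_2^2, 1, \ldots, 1$, so the matrix
$$
u \, \Id - (M + XX^\tran) = B^{1/2} (\Id - YY^\tran) B^{1/2}
$$
is positive definite and has determinant at least $\frac{1}{2} \det B$. Thus the same $u$
is admissible in the definition of $F(M + XX^\tran)$, and it gives
$F(M + XX^\tran) \ge \frac{1}{2} e^{-u} \det B = \frac{1}{2} F(M)$.
\end{proof}

\section{Removing columns, and completing the proof of Theorem~\ref{thm: local}}
\label{s: local}

\subsection{Selecting the columns}
We now apply Lemma~\ref{lem: one column} to each column in turn.

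\begin{proposition}[Discarding a few columns]  \label{prop: columns}
  Let $A$ be an $n \times n$ random matrix with independent columns $a_j$ that satisfy
  $\E a_j a_j^\tran \preceq \Id$. Let $\e \in (0,1]$. With probability at least
  $1 - e^{-\e n/2}$, there is a set $J \subset [n]$ such that
  $$
  |J| \le \e n \quad \text{and} \quad \|A_{[n] \times J^c}\|^2 \le 24 n/\e.
  $$
\end{proposition}

\begin{proof}
Put $X_j := \sqrt{\e/8} \, a_j$ and $M_0 := 0$. For $j = 1, \ldots, n$, test whether
\begin{equation}  \label{eq: test}
  F(M_{j-1} + X_j X_j^\tran) \ge \tfrac{1}{2} F(M_{j-1}).
\end{equation}
If so, keep the $j$-th column and set $M_j := M_{j-1} + X_j X_j^\tran$. If not, discard
it and set $M_j := M_{j-1}$. Let $J$ be the set of discarded indices.

In both cases $F(M_j) \ge \frac{1}{2} F(M_{j-1})$. Hence $F(M_n) \ge 2^{-n} F(0)$, and
Lemma~\ref{lem: norm} shows that for every realization of $A$,
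$$
\|A_{[n] \times J^c}\|^2 = \Big\| \sum_{j \notin J} a_j a_j^\tran \Big\|
= \frac{8}{\e} \|M_n\| \le \frac{24 n}{\e}.
$$

It remains to count the discarded columns. Condition on $X_1, \ldots, X_{j-1}$. This
fixes $M_{j-1}$ and the outcomes of all earlier tests, and does not change the
distribution of $X_j$. By Lemma~\ref{lem: one column} with $\theta = \e/8$, the
conditional probability that $j \in J$ is at most $\e/4$. Therefore
$$
\E \big[ \exp(\mathbf{1}_{\{j \in J\}}) \mid X_1, \ldots, X_{j-1} \big]
\le 1 + (e-1) \e/4 \le e^{\e/2}.
$$
Using this for $j = n, n-1, \ldots, 1$, we get $\E e^{|J|} \le e^{\e n/2}$. Markov's
inequality then gives $\Pr{|J| > \e n} \le e^{-\e n/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: local}}
The entries of $A$ are independent and centered, so for each column $a_j$ the matrix
$\E a_j a_j^\tran$ is diagonal, with diagonal entries at most $1$. The same is true for
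the rows. Thus Proposition~\ref{prop: columns} applies to both $A$ and $A^\tran$. With
probability at least $1 - 2e^{-\e n/2}$, it provides sets $I, J$ of size at most $\e n$
such that
\begin{equation}  \label{eq: rows and columns}
  \|A_{[n] \times J^c}\|^2 \le 24 n/\e \quad \text{and} \quad
  \|A_{I^c \times [n]}\|^2 \le 24 n/\e.
\end{equation}
These bounds persist when $I$ and $J$ are enlarged, so we may take
$|I| = |J| = \lfloor \e n \rfloor$.

Write $\tilde{A} = P + Q$, where $P := A_{[n] \times J^c}$ and $Q := A_{I^c \times J}$.
These two matrices occupy disjoint sets of columns, so
$\tilde{A} \tilde{A}^\tran = PP^\tran + QQ^\tran$. Since
$\|Q\| \le \|A_{I^c \times [n]}\|$, we conclude from \eqref{eq: rows and columns} that
$$
\|\tilde{A}\|^2 \le \|P\|^2 + \|Q\|^2 \le 48 n/\e.
$$
As $48 < 7^2$, the theorem follows. \qed

\begin{remark}[An explicit submatrix]
  The test \eqref{eq: test} identifies $I$ and $J$ from $A$ and $\e$ alone, without
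  knowledge of the distributions. Evaluating $F$ amounts to maximizing a log-concave
  function of one variable.
\end{remark}

\begin{remark}[Symmetric matrices]
  Let $A$ be symmetric, with independent centered entries of variance at most $1$ on and
  above the diagonal. Its upper triangular part and its strictly lower triangular part
  each satisfy the assumptions of Theorem~\ref{thm: local}. Run the proof for both parts
  with $\e/4$ in place of $\e$, and enlarge all four index sets to their union $S$. With
  probability at least $1 - 4e^{-\e n/8}$, we have $|S| \le \e n$, and erasing the
  principal submatrix $S \times S$ leaves a matrix of norm at most $28\sqrt{n/\e}$.
\end{remark}

\section{Global problem: proof of Theorem~\ref{thm: global}}  \label{s: global}

As in \cite{RV}, we compare the norm with the sum of the entries and the sum of their
squares. We will use Hoeffding's inequality \cite{H}: the average of $N$ independent
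random variables with values in $[-K,K]$ falls below its mean by $t > 0$ or more with
probability at most $\exp(-Nt^2/(2K^2))$.

Let $m := n - \lfloor \e n \rfloor \ge (1-\e) n$. Every $\tilde{A}_n$ has an $m \times m$
submatrix in common with $A_n$, and $A_n$ has at most $4^n$ such submatrices. By the
union bound and the Borel--Cantelli lemma, it is enough to show the following for each
integer $L \ge 1$. There is $c > 0$ such that for all large $m$, an $m \times m$ matrix
$B$ of independent copies of $\xi$ satisfies
\begin{equation}  \label{eq: one block}
  \Pr{ \|B\| \le L \sqrt{m} } \le e^{-cm^2}.
\end{equation}
Since $\sum_{i,j} B_{ij}^2 \le m \|B\|^2$ and $\sum_{i,j} B_{ij} \le m \|B\|$, the event
in \eqref{eq: one block} implies
\begin{equation}  \label{eq: averages}
  \frac{1}{m^2} \sum_{i,j} B_{ij}^2 \le L^2 \quad \text{and} \quad
  \frac{1}{m^2} \sum_{i,j} B_{ij} \le \frac{L}{\sqrt{m}}.
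\end{equation}

If $\E \xi^2 = \infty$, let $f(x) := \min(x^2, K)$, with $K$ so large that
$\E f(\xi) \ge L^2 + 1$. Under \eqref{eq: averages}, the average of the $f(B_{ij})$ is at
most $L^2$.

If $\E \xi^2 < \infty$, then after a change of sign we have $\mu := \E \xi > 0$. Let
$f(x) := x \mathbf{1}_{\{|x| \le K\}}$, with $K$ so large that $\E f(\xi) \ge \mu/2$ and
$L^2/K \le \mu/8$. Note that $f(x) \le x + x^2/K$ for all $x$. So under
\eqref{eq: averages}, the average of the $f(B_{ij})$ is at most
$L/\sqrt{m} + \mu/8$, which is below $\mu/4$ for large $m$.

In both cases, an average of $m^2$ independent bounded random variables falls short of
its mean by a fixed amount. Hoeffding's inequality yields \eqref{eq: one block}. \qed

\section{Further questions}  \label{s: questions}

\begin{enumerate}[1.]
\item Rebrova and Vershynin \cite[Section~11]{RV} asked whether the dependence on $\e$
becomes {\em logarithmic} when the entries are bounded by $O(\sqrt{n})$. Our argument
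sees only second moments and does not decide this. Can a different potential take
advantage of boundedness?

\item We did not optimize the constant $7$ in Theorem~\ref{thm: local}. What is the
{\em best constant} when $n \to \infty$ and then $\e \to 0$?
\end{enumerate}

\end{document}
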